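# Halving Pop's bounds for sums of commutators in traceless C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a unital C\*-algebra contains $b_1,\dots,b_n$ with $\sum b_i^*b_i=1$ and $\|\sum b_ib_i^*\|\le\delta<1$. Pop proved that every element is a sum of $n$ commutators and every self-adjoint element is a sum of $2n$ self-commutators. We lower these numbers to $n/2+O_\delta(1)$ and $n$. Both bounds are optimal up to an additive constant depending on $\delta$, even among simple separable nuclear algebras. Our examples also give a sequence of simple nuclear traceless C\*-algebras whose ultraproduct has a tracial state.

## 1. Introduction

Throughout, $A$ is a nonzero unital C\*-algebra. A *self-commutator* is an element $[x^*,x]$. Let $\operatorname{cw}(A)$ be the least $N$ such that every element of $A$ is a sum of $N$ commutators. Let $\operatorname{sw}(A)$ be the least $N$ such that every self-adjoint element is a sum of $N$ self-commutators. For $0<\delta<1$, an *$(n,\delta)$-tuple* is a family $b_1,\dots,b_n\in A$ with
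$$\sum_i b_i^*b_i=1,\qquad \Big\|\sum_i b_ib_i^*\Big\|\le\delta .$$

### Known results

Haagerup [H] showed that $A$ has no tracial state if and only if it contains an $(n,\delta)$-tuple for some $n$ and $\delta$. Pop [P] proved that such a tuple gives
$$\operatorname{cw}(A)\le n,\qquad \operatorname{sw}(A)\le 2n, \tag{1}$$
and that positive elements are sums of $n$ self-commutators. For properly infinite $A$ this gives $\operatorname{sw}(A)\le4$, improving Fack's bound of five [F].

To my knowledge, (1) has remained the best general estimate. Recent accounts of the Haagerup–Pop theorem are [MR, Section 3] and [BR, Theorem 1.13]. Stronger conclusions are known under regularity assumptions: Ng and Robert treat pure algebras [NR], and Cui and Ma prove that every nonscalar element of a unital purely infinite simple algebra is a commutator [CM].

In the other direction, Robert [Ro2, Example 3.11] gave non-simple traceless algebras showing that there is no universal bound. Their ultraproduct has a character. Milhøj and Rørdam [MR] constructed simple nuclear traceless algebras whose ultraproduct has a quasitrace. They left open whether it has a trace, and this is still recorded as unknown in [BR, after Theorem 1.19].

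### New results

**Theorem A.** For $n\ge1$ the following are equivalent.

1. Some sum of $n$ self-commutators in $A$ is positive and invertible.
2. There are $h_1,\dots,h_n\in A_{sa}$ with $A_{sa}=\sum_j i[h_j,A_{sa}]$.
3. Every self-adjoint element of $A$ is a sum of $n$ self-commutators.

In particular, an $(n,\delta)$-tuple gives $\operatorname{sw}(A)\le n$, and $\operatorname{sw}(A)=2$ for every properly infinite $A$.

The main result is the following.

**Theorem B.** For each $\delta\in(0,1)$ there is a constant $C(\delta)$ with the following property. If $A$ contains an $(n,\delta)$-tuple, then every $a\in A$ can be written as
$$a=\sum_{j=1}^N[x_j,y_j],\qquad N\le\lceil n/2\rceil+C(\delta),$$
with $\sum_j(x_j^*x_j+x_jx_j^*+y_j^*y_j+y_jy_j^*)\le C(\delta)\|a\|$. If $\delta<3-2\sqrt2$, for example if $\delta\le1/6$, one can take $N=\lceil n/2\rceil$.

**Theorem C.** For all integers $n>r\ge2$ there is a simple separable nuclear unital C\*-algebra $A_{n,r}$ that contains an $(n,1/r)$-tuple and satisfies
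$$\operatorname{sw}(A_{n,r})\ge n-r+1,\qquad \operatorname{cw}(A_{n,r})\ge (n-r+1)/2 .$$
Every free ultraproduct of the traceless algebras $A_{n,2}$, $n\ge3$, has a character, and hence a tracial state.

Taking $r=\lceil1/\delta\rceil$ gives the asymptotically sharp form of Pop's theorem.

**Corollary.** Fix $\delta\in(0,1)$. As $n\to\infty$, the largest values of $\operatorname{cw}$ and $\operatorname{sw}$ among algebras containing an $(n,\delta)$-tuple are $n/2+O_\delta(1)$ and $n+O_\delta(1)$, respectively. The same holds among simple separable nuclear algebras.

Section 6 records an answer, up to a constant factor, to Pop's question about matrix algebras.

For $\delta\ge3-2\sqrt2$ our constant $C(\delta)$ is not explicit, and we do not know whether the number of additional commutators can be bounded independently of $\delta$. Theorem C produces the phenomenon sought in [MR] with a new sequence; it does not decide the question for the particular sequence constructed there.

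## 2. Proof of Theorem A

For $h,k\in A_{sa}$ and $x=h+ik$ we have $[x^*,x]=2i[h,k]$. So the self-commutators are exactly the elements $i[h,k]$, and (2)⇒(3)⇒(1) is clear. For later use, note also that
$$\operatorname{Re}\,[h+ik,\,h'+ik']=i[h,k']+i[k,h'] . \tag{2}$$

Assume (1), say $\sum_j i[h_j,k_j]\ge\varepsilon>0$. Suppose that the map
$$A_{sa}^n\to A_{sa},\qquad (a_j)\mapsto\sum_j i[h_j,a_j]$$
is not onto. Then its adjoint is not bounded below. Hence there are hermitian functionals $\varphi_l$ of norm one with $\|\varphi_l([h_j,\cdot\,])\|\to0$ for every $j$.

Fix a free ultrafilter $\mathcal U$ and define $\varphi((a_l))=\lim_{\mathcal U}\varphi_l(a_l)$ on $\ell^\infty(A)$. This hermitian functional has norm one and vanishes on $[h_j,\ell^\infty(A)]$. It is therefore invariant under $\operatorname{Ad}e^{ith_j}$ for all real $t$.

By uniqueness of the Jordan decomposition, the nonzero positive functional $\psi=\varphi_++\varphi_-$ has the same invariance. Differentiating gives $\psi([h_j,k_j])=0$ for every $j$. Thus $0\ge\varepsilon\psi(1)>0$, a contradiction. This proves the second condition.

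An $(n,\delta)$-tuple satisfies $\sum[b_i^*,b_i]\ge1-\delta$, so the first condition holds. A properly infinite algebra contains a $(2,1/2)$-tuple, and $1$ is never a commutator, by the Wintner–Wielandt theorem. This gives the last assertions. ∎

## 3. Theorem B for small $\delta$

For $z=(x_1,\dots,x_m,y_1,\dots,y_m)\in A^{2m}$ and $u\in A^{2m}$, put
$$\tilde z=(-y_1^*,\dots,-y_m^*,x_1^*,\dots,x_m^*),\qquad \langle z,u\rangle=\sum_i z_i^*u_i,$$
$$\|z\|=\max\big(\|\langle z,z\rangle\|,\|\langle\tilde z,\tilde z\rangle\|\big)^{1/2}.$$
The map $z\mapsto\tilde z$ is a conjugate-linear isometry with $\tilde{\tilde z}=-z$. For $a,a'\in A$ we have
$$\widetilde{aza'}=a'^*\tilde za^*,\qquad \|aza'\|\le\|a\|\|z\|\|a'\|.$$
Set
$$W(z)=\langle\tilde z,z\rangle=\sum_{j=1}^m[x_j,y_j],\qquad \Phi_z(a)=\langle\tilde z,a\tilde z\rangle=\sum_i z_iaz_i^* .$$
Expanding $\langle\tilde z+za^*,z-a\tilde z\rangle$ gives
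$$W(z-a\tilde z)=W(z)+a\langle z,z\rangle-\Phi_z(a)-a\langle z,a\tilde z\rangle. \tag{3}$$

Regard an $(n,\delta)$-tuple as an element $b\in A^{2m}$ with $m=\lceil n/2\rceil$, adding a zero if necessary. Then $\|\Phi_b\|\le\delta$. By Cauchy–Schwarz, $\|W(b)\|\le\sqrt\delta$ and $\|\langle b,a\tilde b\rangle\|\le\sqrt\delta\|a\|$.

If $\delta<3-2\sqrt2$, then $\kappa=1-\delta-2\sqrt\delta>0$. For $t\in A$ with $\|t\|\le\kappa$, the map
$$a\longmapsto t-W(b)+\Phi_b(a)+a\langle b,a\tilde b\rangle$$
preserves the closed unit ball and is $(1-\kappa)$-Lipschitz there. By (3), its fixed point satisfies $t=W(b-a\tilde b)$. Since $\|b-a\tilde b\|\le2$, scaling proves Theorem B in this case, with $N=m$.

## 4. Theorem B for every $\delta<1$

When $\delta$ is close to $1$, the term $W(b)$ is too large for the preceding argument. We therefore first deform $b$ until $W$ vanishes modulo boundedly many commutators, keeping $\sum[b_i^*,b_i]$ fixed in the same sense. The map $\mu$ used for this is modelled on the hyperkähler moment map. The continuation argument uses the classical methods of Graves and Hadamard.

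### 4.1. Passing to a product

Fix $\delta$, put $c=1-\delta$, and suppose that no constant works. Then for each $k$ there are an algebra $A_k$, an $(n_k,\delta)$-tuple $b^{(k)}$, and a norm-one element $a_k\in A_k$ for which the conclusion fails with constant $k$. Put $m_k=\lceil n_k/2\rceil$.

Let $B=\prod_kA_k$ be the C\*-product. Let $H$ be the Banach space of bounded sequences $(z^{(k)})$ with $z^{(k)}\in A_k^{2m_k}$. The operations of Section 3 are defined coordinatewise. Thus $H$ is a $B$-bimodule with a $B$-valued inner product, and (3) holds. Let $b=(b^{(k)})\in H$.

We use the Pauli matrices
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
For $p,q\in\mathbb R^3$, write $p\cdot\sigma=\sum p_j\sigma_j$. Then $\|p\cdot\sigma\|=|p|$, and the hermitian part of $(p\cdot\sigma)(q\cdot\sigma)$ is the scalar $p\cdot q$.

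For $z\in H$ put $Z=(Z_1,Z_2)=(z,\tilde z)$ and
$$\mu_j(z)=\sum_{s,t}(\sigma_j)_{st}\langle Z_s,Z_t\rangle\in B_{sa}.$$
Then
$$\mu_1(z)-i\mu_2(z)=2W(z),\qquad \mu_3(z)=\langle z,z\rangle-\langle\tilde z,\tilde z\rangle,\qquad \mu_3(b)\ge c.$$

Let $K\subset B_{sa}$ be the closure of the real vector space of finite sums of self-commutators of $B$. Give $Y=(B_{sa}/K)^3$ the maximum norm, and let $\mu:H\to Y$ be induced by $(\mu_1,\mu_2,\mu_3)$. This is a real quadratic map. Writing $D_z$ for its derivative at $z$, we have
$$\mu(z+u)=\mu(z)+D_zu+\mu(u),\qquad \|\mu(u)-\mu(u')\|\le2(\|u\|+\|u'\|)\|u-u'\|. \tag{4}$$

### 4.2. The main estimate

For $R\ge1$ put
$$G(R)=\frac{6R}{c}\Big(18+4\log\frac{4R^2}{c}\Big).$$
What matters is that $G$ is increasing and $\int_1^\infty dR/G(R)=\infty$.

**Lemma 1.** Suppose that $\|z\|\le R$ and $\mu_3(z)-\mu_3(b)\in K$. Then every $y\in Y$ equals $D_zu$ for some $u\in H$ with $\|u\|\le G(R)\|y\|$.

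*Proof.* By the dual form of the open mapping theorem, it suffices to prove that $\|\xi\circ D_z\|\ge2/G(R)$ for every $\xi\in Y^*$ of norm one. Such a $\xi$ is a triple of hermitian tracial functionals on $B$ with $\sum\|\xi_j\|=1$.

*Step 1: a Hilbert space.* The Jordan parts of the $\xi_j$ are traces dominated by $\tau_0=\sum|\xi_j|$. Hence $\xi_j=\tau_0(\beta_j\,\cdot)$ with $\beta_j$ central and self-adjoint in $B^{**}$. Put $\beta=(\sum\beta_j^2)^{1/2}$. Write $\beta_j=\beta\alpha_j$, where the $\alpha_j$ are central and self-adjoint and $\sum\alpha_j^2=1$. Then $\tau=\tau_0(\beta\,\cdot)$ is a positive trace and $\xi_j=\tau(\alpha_j\,\cdot)$. Since $\|\xi_j\|\le\tau(1)$, we have $\tau(1)\ge1/3$.

Let $\mathcal H$ be the separated completion of $H$ for the inner product $(u\,|\,v)=\tau(\langle u,v\rangle)$. Left multiplication is a representation of $B$ on $\mathcal H$. Since $\tau$ is a trace, right multiplication is a representation of $B^{op}$. These extend to commuting normal actions of $B^{**}$.

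Let $p_j$ and $q_j$ be left and right multiplication by $\alpha_j$. These six self-adjoint operators commute, and $\sum p_j^2=\sum q_j^2=1$. Thus continuous $M_2(\mathbb C)$-valued functions of $(p,q)\in S^2\times S^2$ act on $\mathcal H^2$. For $u\in H$ and $U=(u,\tilde u)$, the definitions give
$$\xi(D_zu)=2\operatorname{Re}\,(Z\,|\,(q\cdot\sigma)U). \tag{5}$$

Let $\mathcal C$ be the closure in $\mathcal H^2$ of $\{(u,\tilde u):u\in H,\ \|u\|\le1\}$. It is convex and symmetric. Kaplansky's density theorem gives
$$(ava',\,a'^*\tilde va^*)\in\|a\|\|a'\|\|v\|\,\mathcal C\qquad(a,a'\in B^{**},\ v\in H). \tag{6}$$
If $Q\in SU(2)$ has first row $(\lambda,\lambda')$, then
$$QZ=(v,\tilde v),\quad\text{where } v=\lambda z+\lambda'\tilde z\text{ and }\|v\|\le2R. \tag{7}$$

*Step 2: a test vector.* Put $\eta=q-p$ and $\varepsilon=c/(4R^2)$. With $d\nu$ the normalized area measure on $S^2$, define
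$$M_0=\tfrac12\big((p+q)\cdot\sigma\big)\sigma_3,\qquad M_1=2\int_{S^2}\arctan\Big(\frac{\nu\cdot\eta}{\varepsilon}\Big)(\nu\cdot\sigma)\,d\nu .$$
Since $\sigma_j\sigma_3\in SU(2)$, (6) and (7) give $M_0Z\in6R\,\mathcal C$.

For $\nu\in S^2$ we have $i\nu\cdot\sigma\in SU(2)$, so $i(\nu\cdot\sigma)Z=(v,\tilde v)$ with $\|v\|\le2R$. For $t>0$ put $g=e^{it\nu\cdot\alpha}$. Then
$$\sin(t\nu\cdot\eta)(\nu\cdot\sigma)Z=-\tfrac12\big(g^*vg-gvg^*,\ g^*\tilde vg-g\tilde vg^*\big).$$
By (6), this vector lies in $2R\,\mathcal C$. It also lies in $4tR\,\mathcal C$, because
$$g^*vg-gvg^*=(g^*-g)vg+gv(g-g^*),\qquad \|g-g^*\|\le2t.$$
Now use
$$\arctan\frac s\varepsilon=\int_0^\infty e^{-\varepsilon t}\frac{\sin ts}{t}\,dt,\qquad \int_0^\infty e^{-\varepsilon t}\min(2,1/t)\,dt\le3+\log\frac1\varepsilon .$$
These give $M_1Z\in4R(3+\log(1/\varepsilon))\,\mathcal C$. Therefore
$$(M_0+M_1)Z\in R\big(18+4\log(1/\varepsilon)\big)\,\mathcal C=\frac{cG(R)}6\,\mathcal C. \tag{8}$$

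*Step 3: a matrix inequality.* Work pointwise on $S^2\times S^2$. Since $(p+q)/2=q-\eta/2$,
$$\operatorname{Re}\,(q\cdot\sigma)M_0=\sigma_3-\tfrac12\operatorname{Re}\,(q\cdot\sigma)(\eta\cdot\sigma)\sigma_3\ge\sigma_3-\tfrac12|\eta|.$$
By rotational symmetry, $\int\arctan(\nu\cdot\eta/\varepsilon)\,\nu\,d\nu=\phi\,\eta$ for a real scalar $\phi=\phi(\eta)$. Also $q\cdot\eta=|\eta|^2/2$. Hence
$$\operatorname{Re}\,(q\cdot\sigma)M_1=\phi|\eta|^2=\int(\nu\cdot\eta)\arctan\frac{\nu\cdot\eta}\varepsilon\,d\nu\ge\frac\pi4|\eta|-\varepsilon .$$
Here we used $s\arctan(s/\varepsilon)\ge\frac\pi2|s|-\varepsilon$ and $\int|\nu\cdot\eta|\,d\nu=|\eta|/2$. Adding the two estimates gives
$$\operatorname{Re}\,(q\cdot\sigma)(M_0+M_1)\ge\sigma_3-\varepsilon .$$

Since $\tau$ vanishes on $K$, we have $(Z|\sigma_3Z)=\tau(\mu_3(b))\ge c\tau(1)$. Also $(Z|Z)\le2R^2\tau(1)$. Thus
$$2\operatorname{Re}\,(Z\,|\,(q\cdot\sigma)(M_0+M_1)Z)\ge2(c-2\varepsilon R^2)\tau(1)\ge c/3 .$$
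Together with (5) and (8), this gives $\|\xi\circ D_z\|\ge2/G(R)$. ∎

### 4.3. The deformation

**Lemma 2.** There is $z\in H$ such that $\mu_1(z)$, $\mu_2(z)$ and $\mu_3(z)-\mu_3(b)$ all lie in $K$.

*Proof.* We start with a local statement. Let $z$ and $R$ be as in Lemma 1, put $G=G(R)$, and let $\|y\|\le1/(16G^2)$. We claim that
$$\mu(z+u)=\mu(z)+y\quad\text{for some $u$ with }\|u\|\le2G\|y\|. \tag{9}$$
Take $u_0=0$, and choose $u_1$ with $D_zu_1=y$ and $\|u_1\|\le G\|y\|$. By Lemma 1, choose successively $u_{l+1}$ with
$$D_z(u_{l+1}-u_l)=\mu(u_{l-1})-\mu(u_l),\qquad \|u_{l+1}-u_l\|\le G\|\mu(u_l)-\mu(u_{l-1})\|.$$
By (4) and induction, $\|u_l\|\le2G\|y\|$ and $\|u_{l+1}-u_l\|\le\frac12\|u_l-u_{l-1}\|$. The limit satisfies $D_zu+\mu(u)=y$, which proves (9).

For $0\le t\le1$ let $y(t)\in Y$ be the class of
$$\big((1-t)\mu_1(b),\ (1-t)\mu_2(b),\ \mu_3(b)\big).$$
This path is $2$-Lipschitz. Let $R(t)$ solve $R'=4G(R)$ with $R(0)=1$. The solution exists on $[0,1]$ because $\int_1^\infty dR/G(R)=\infty$. Choose an integer $J\ge32\,G(R(1))^2$.

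Starting with $z_0=b$, repeated use of (9) gives $z_0,\dots,z_J$ with
$$\mu(z_l)=y(l/J),\qquad \|z_l\|\le R(l/J).$$
Indeed, the step from $z_l$ to $z_{l+1}$ has norm at most $4G(R(l/J))/J\le R((l+1)/J)-R(l/J)$. Take $z=z_J$. ∎

### 4.4. End of the proof

Take $z$ from Lemma 2. By the definition of $K$, there are $f_1,\dots,f_L\in B$ with
$$\mu_3(z)+\sum_l[f_l^*,f_l]\ge c/2 .$$
Put $d=\langle z,z\rangle+\sum f_l^*f_l$ and $\Psi(a)=\Phi_z(a)+\sum f_laf_l^*$. Then $0\le\Psi(1)\le d-c/2$. So $d$ is invertible, and the completely positive map $d^{-1/2}\Psi(\cdot)d^{-1/2}$ has norm less than one. As in Pop's proof, a Neumann series shows that the linear map
$$a\longmapsto d^{1/2}ad^{1/2}-\Psi(a)$$
is invertible on $B$.

Define $F:B\to B$ by
$$F(a)=W(z-a\tilde z)+\sum_{l=1}^L[af_l^*,f_l]+[d^{1/2},ad^{1/2}].$$
By (3),
$$F(a)=W(z)+\big(d^{1/2}ad^{1/2}-\Psi(a)\big)-a\langle z,a\tilde z\rangle .$$
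By the inverse function theorem, the image of the unit ball under $F$ contains a closed ball of some radius $2\rho>0$ about $W(z)$.

Since $W(z)\in K+iK$, some sum $s$ of finitely many commutators of $B$, say $L'$ of them, satisfies $\|s-W(z)\|\le\rho$. Hence there is a contraction $a\in B$ with
$$\rho\,(a_k)_k=F(a)-s .$$
In the $k$th coordinate this writes $a_k$ as a sum of $m_k+L+1+L'$ commutators. The tuple of factors is bounded independently of $k$, in the norm of Section 3. For large $k$ this contradicts the choice of $a_k$. Theorem B is proved. ∎

## 5. Proof of Theorem C

We construct a Toeplitz–Pimsner algebra twisted by line bundles. The Euler class method goes back to Villadsen [V]; it was applied to commutators in [Ro1, Ro2], and Villadsen's construction was applied to generators in [ELN]. Freezing finitely many coordinates of an infinite product is an idea of Rørdam [Rø]. The simplicity argument is in the spirit of Kumjian [Ku].

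### 5.1. The algebra

For $1\le k\le r$, let $N_k$ be the manifold of $r$-tuples $(\ell_1,\dots,\ell_r)$ of mutually orthogonal lines in $\mathbb C^n$, and let $\Lambda_k$ be the line bundle $\ell_k^*$ on it. For $k>r$, let $N_k$ be complex projective space of dimension $nk^{k^2}$, and let $\Lambda_k$ be its hyperplane bundle.

A *word* is a nonempty finite sequence of positive integers, called letters. Let $X$ be the space of families $(x_w)$, indexed by words, such that:

- $x_w\in N_k$ when $w$ ends in the letter $k$;
- $x_{v1}=\dots=x_{vr}$ whenever $v$ is a word or is empty.

Thus $X$ is a countable product of flag manifolds and projective spaces. Choose a sequence $(y^{(k)})_{k>r}$ in $X$ all of whose tails are dense.

For $k\le r$ put $F_k=\emptyset$. For $k>r$ let $F_k$ be the set of words of length at most $k$ whose letters are all less than $k$. Define continuous maps $\theta_k:X\to X$ by
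$$\theta_k(x)_w=\begin{cases}y^{(k)}_w,&w\in F_k,\\ x_{kw},&w\notin F_k.\end{cases}$$
These are well defined because $F_k$ contains all or none of $v1,\dots,vr$. Each finite set of words lies in $F_k$ for all large $k$. Consequently:

$(*)$ *Every nonempty open subset of $X$ contains $\theta_k(X)$ for infinitely many $k$.*

Let $L_k$ be the pullback of the hermitian bundle $\Lambda_k$ along $x\mapsto x_k$. Let $E_k$ be its Hilbert $C(X)$-module of sections, with left action $f\cdot\zeta=(f\circ\theta_k)\zeta$. Put $E=\bigoplus_kE_k$.

Let $A=A_{n,r}$ be the C\*-algebra generated by $C(X)$ and the creation operators $T_\zeta$, $\zeta\in E$, on the Fock module
$$\mathcal F=C(X)\Omega\oplus E\oplus E^{\otimes2}\oplus\cdots .$$
We have $T_\zeta^*T_{\zeta'}=\langle\zeta,\zeta'\rangle$. The algebra $A$ is unital and separable. It is nuclear, because the Toeplitz algebra of a correspondence over a nuclear C\*-algebra is nuclear [Ka, Theorem 7.2]. Write $P(a)=\langle\Omega,a\Omega\rangle\in C(X)$.

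**Simplicity.** For each $k$ choose finitely many $\zeta_j\in E_k$ with $\sum\langle\zeta_j,\zeta_j\rangle=1$. The map $\Theta_k(a)=\sum T_{\zeta_j}^*aT_{\zeta_j}$ is unital and completely positive. We claim that
$$\|\Theta_k(a)-P(a)\circ\theta_k\|\to0\qquad(a\in A). \tag{10}$$
For $a\in C(X)$ the difference is zero. Together with $C(X)$, the nonempty products
$$T_{\xi_1}\cdots T_{\xi_s}T_{\eta_1}^*\cdots T_{\eta_t}^*,$$
with each vector in a single summand of $E$, span a dense subspace of $A$. Such a product is annihilated by $P$, and by $\Theta_k$ for all large $k$. This proves (10).

Let $I$ be a nonzero closed ideal. Since $A\Omega$ is dense in $\mathcal F$, some positive $a\in I$ has $P(a)\ne0$. After scaling, $P(a)>1$ on a nonempty open set. By $(*)$ and (10), $\Theta_k(a)\ge1/2$ for some $k$. Since $\Theta_k(a)\in I$, we get $I=A$.

**The tuple.** For $k\le r$, let $s_{k,i}\in E_k$ be the section obtained by restricting the $i$th coordinate functional of $\mathbb C^n$ to $\ell_k$. Put
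$$b_i=r^{-1/2}\sum_{k=1}^rT_{s_{k,i}}\qquad(1\le i\le n).$$
At each point of $X$, the matrix $(b_i^*b_j)\in M_n(C(X))$ is $1/r$ times the projection onto $\bar\ell_1\oplus\dots\oplus\bar\ell_r$. Therefore $\sum b_i^*b_i=1$ and $\|\sum b_ib_i^*\|=\|(b_i^*b_j)\|=1/r$.

### 5.2. An Euler class

For $w=k_1\cdots k_l$ put $\theta_w=\theta_{k_l}\circ\dots\circ\theta_{k_1}$. Define line bundles recursively by $L_{wk}=\theta_w^*L_k\otimes L_w$. As a right Hilbert module,
$$\mathcal F=C(X)\Omega\oplus\bigoplus_w\Gamma(L_w).$$

**Lemma 3.** For every nonempty finite set $S$ of words, every section of $\bigoplus_{w\in S}L_w^{\oplus(n-r)}$ has a zero.

*Proof.* Call $u=k_1\cdots k_l$ *frozen* if $k_{i+1}\cdots k_l\in F_{k_i}$ for some $1\le i<l$. By the definition of the $\theta_k$, the map
$$x\mapsto\big(\theta_{k_{l-1}}\cdots\theta_{k_1}x\big)_{k_l}$$
is constant if $u$ is frozen, and equals $x\mapsto x_u$ otherwise. Let $t_u$ be the pullback of $c_1(\Lambda_{k_l})$ along $x\mapsto x_u$. Then
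$$c_1(L_w)=\sum_{u\text{ an unfrozen prefix of }w}t_u . \tag{11}$$
Words of length one are unfrozen, so each $w$ has a longest unfrozen prefix $\hat w$.

*Claim.* Let $u$ be unfrozen with last letter $k$. The number of words $w$ with $\hat w=u$ is one if $k\le r$, and at most $k^{k^2}$ if $k>r$.

Write $w=k_1\cdots k_l$ and $u=k_1\cdots k_m$. For $m<j\le l$, choose $\pi(j)<j$ with $k_{\pi(j)+1}\cdots k_j\in F_{k_{\pi(j)}}$. The sets $F_i$ are closed under taking prefixes and $u$ is unfrozen, so $\pi(j)\ge m$. If $l>m$, then $\pi(m+1)=m$, which forces $k>r$.

Iterating $\pi$ from any $j>m$ reaches $m$, and the letters strictly increase along the way. So $k_j<k$, and there are fewer than $k$ steps, each of length at most $k$. Thus $w$ consists of $u$ followed by at most $k^2$ letters less than $k$. The claim follows.

Now restrict to a finite subproduct of $X$ containing the coordinates of all prefixes of words in $S$, fixing the other coordinates. Its rational cohomology is the tensor product of the cohomologies of its factors. Grade this ring by giving weight $j\cdot\operatorname{length}(u)$ to classes of degree $2j$ from the factor containing $x_u$. By (11), the component of highest possible weight in the Euler class $\prod_{w\in S}c_1(L_w)^{n-r}$ is
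$$\prod_{w\in S}t_{\hat w}^{\,n-r}.$$

We check that this is nonzero, factor by factor. In a projective factor $N_k$, the exponent of the generator is at most $(n-r)k^{k^2}\le\dim_{\mathbb C}N_k$. In a flag factor we obtain a monomial dividing
$$\big(c_1(\Lambda_1)\cdots c_1(\Lambda_r)\big)^{n-r}.$$
This last class is the pullback of $c_r(\mathcal S^*)^{n-r}$, where $\mathcal S$ is the tautological bundle on the Grassmannian $\mathrm{Gr}_r(\mathbb C^n)$. That is the class of a point, and pullback to the flag bundle is injective by the splitting principle.

So the Euler class is nonzero, and every section has a zero. ∎

### 5.3. The lower bounds

**Lemma 4.** For any $h_1,\dots,h_{n-r}\in A_{sa}$ there is a state $\omega$ on $A$ such that
$$\omega(h_ja)=\omega(h_j)\omega(a)=\omega(ah_j)\qquad(a\in A,\ 1\le j\le n-r).$$

*Proof.* Write $h_j\Omega=P(h_j)\Omega+\sum_w\zeta_{j,w}$ with $\zeta_{j,w}\in\Gamma(L_w)$. By Lemma 3 and compactness of $X$, all the $\zeta_{j,w}$ have a common zero $x$. The state $\omega(a)=P(a)(x)$ satisfies $\omega(h_j^2)=\omega(h_j)^2$. Apply Cauchy–Schwarz to $h_j-\omega(h_j)$. ∎

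The state in Lemma 4 annihilates every sum $\sum_{j=1}^{n-r}i[h_j,k_j]$. Hence $1$ is not a sum of $n-r$ self-commutators, and $\operatorname{sw}(A)\ge n-r+1$. By (2), also $2\operatorname{cw}(A)\ge n-r+1$.

Finally, consider finitely many self-adjoint elements of a free ultraproduct of the $A_{n,2}$, and choose self-adjoint lifts. Lemma 4 applies to their coordinates for all large $n$. The ultralimit of the resulting states has the given elements in its multiplicative domain. A weak\* cluster point of these states, as the finite set increases, is a character. Theorem C is proved. ∎

## 6. Matrix algebras

Pop asked for an estimate, in terms of $\operatorname{cw}(A)$, of the least $k$ with $\operatorname{cw}(M_k(A))=2$. One follows by combining the matrix techniques of Marcoux [Ma] and Mesyan [Me].

**Proposition.** If $N=\operatorname{cw}(A)<\infty$, then
$$N/k^2\le\operatorname{cw}(M_k(A))\le\lceil(N-1)/k^2\rceil+1 .$$
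Hence the least $k$ with $\operatorname{cw}(M_k(A))=2$ lies between $\sqrt{N/2}$ and $\lceil\sqrt{N-1}\,\rceil$.

*Proof.* Let $\operatorname{Tr}:M_k(A)\to A$ be the sum of the diagonal entries. The identity $\operatorname{Tr}[X,Y]=\sum_{s,t}[X_{st},Y_{ts}]$ gives the lower bound.

Put $m=\lceil(N-1)/k^2\rceil\ge1$. Given $T\in M_k(A)$, write $\operatorname{Tr}T$ as a sum of $mk^2+1$ commutators, and reserve $k$ of them, $[x_s,y_s]$. Use the others to fill the pairs of entries $((X_j)_{st},(Y_j)_{ts})$, $1\le j\le m$, except for the $k-1$ pairs
$$\big((X_1)_{s,s+1},(Y_1)_{s+1,s}\big)=(1,u_s).$$

On the diagonal of $[X_1,Y_1]$, the free entry $u_s$ contributes $u_s$ in position $s$ and $-u_s$ in position $s+1$. So we can choose $u_1,\dots,u_{k-1}$ successively to make $T'=T-\sum_j[X_j,Y_j]$ satisfy $T'_{ss}=[x_s,y_s]$ for $s<k$. Taking $\operatorname{Tr}$ gives the same equality for $s=k$.

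Choose scalars $\lambda_s$ such that the elements $x_s+\lambda_s$ have disjoint spectra, and put $X_0=\operatorname{diag}(x_s+\lambda_s)$. By the Sylvester–Rosenblum theorem there is $Y_0$, with diagonal entries $y_s$, such that $T'=[X_0,Y_0]$. ∎

## References

[BR] B. Blackadar and M. Rørdam, *On the OpenAI resolution of the quasitrace problem for C\*-algebras*, arXiv:2612.08292.

[CM] L. Cui and M. Ma, *Single commutators in C\*-algebras*, arXiv:2609.14585.

[ELN] G. A. Elliott, C. G. Li and Z. Niu, *A simple separable C\*-algebra which is not singly generated*, arXiv:2608.13707.

[F] T. Fack, *Finite sums of commutators in C\*-algebras*, Ann. Inst. Fourier 32 (1982).

[H] U. Haagerup, *Quasitraces on exact C\*-algebras are traces*, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).

[Ka] T. Katsura, *On C\*-algebras associated with C\*-correspondences*, J. Funct. Anal. 217 (2004).

[Ku] A. Kumjian, *On certain Cuntz–Pimsner algebras*, Pacific J. Math. 217 (2004).

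[Ma] L. W. Marcoux, *Sums of small number of commutators*, J. Operator Theory 56 (2006).

[Me] Z. Mesyan, *Commutator rings*, Bull. Austral. Math. Soc. 74 (2006).

[MR] H. O. Milhøj and M. Rørdam, *Around traces and quasitraces*, arXiv:2309.17412.

[NR] P. W. Ng and L. Robert, *Sums of commutators in pure C\*-algebras*, arXiv:1504.00046.

[P] C. Pop, *Finite sums of commutators*, Proc. Amer. Math. Soc. 130 (2002); arXiv:math/0101135.

[Ro1] L. Robert, *Nuclear dimension and sums of commutators*, arXiv:1309.0498.

[Ro2] L. Robert, *On the Lie ideals of C\*-algebras*, arXiv:1505.04503.

[Rø] M. Rørdam, *A simple C\*-algebra with a finite and an infinite projection*, Acta Math. 191 (2003).

[V] J. Villadsen, *On the stable rank of simple C\*-algebras*, J. Amer. Math. Soc. 12 (1999).
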